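\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[left=1in,right=1in,top=1in,bottom=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Corollary}[theorem]{Corollary}
\newtheorem{Remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\DeclareMathOperator{\dv}{div}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\R}{\mathbb{R}^3}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\BB}{\mathbb{B}}

\begin{document}
\title[Decay of NSP at all rates]{Decay of the Navier-Stokes-Poisson equations at all algebraic rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

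\begin{abstract}
We characterize the algebraic decay rates of small solutions to the compressible Navier-Stokes-Poisson system in $\R$. The density perturbation and the velocity need only be small in $H^2$, and the electric field may have infinite energy. We construct a single bi-Lipschitz change of the initial data after which time decay is equivalent to negative Besov regularity, with no upper limit on the index. The irrotational and solenoidal parts carry separate indices $s\ge-1$ and $r\ge0$, and the equivalence holds exactly when $s\le 2r+5/2$ and $r\le 2s+5/2$. We also find the exact range in which the change of data can be omitted. In particular, up to the rate $t^{-7/4}$, the decay of the density does not depend on the solenoidal part of the initial momentum. The proof combines energy estimates, normal forms, and a Duhamel formula that starts each frequency at its own diffusion time.
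\end{abstract}

\maketitle

\section{Introduction}

We consider a viscous electron fluid moving in a fixed uniform background of ions. Its density $\rho>0$, velocity $u$ and electric potential $\Phi$ solve the Navier-Stokes-Poisson system (NSP)
\begin{equation}\label{NSP}
\left\{\begin{array}{l}
\partial_t\rho+\dv(\rho u)=0\\
\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla p(\rho)-\cA u=\rho\nabla\Phi\\
\Delta\Phi=\rho-1\\
(\rho,u)|_{t=0}=(\rho_0,u_0)
\end{array}\right.
\end{equation}
for $t\ge0$ and $x\in\R$, where $\cA=\mu\Delta+(\mu+\lambda)\nabla\dv$. We suppose that $\mu>0$ and $\nu:=2\mu+\lambda>0$, and that $p$ is smooth with $p'>0$ and $p'(1)=1$. We write $\varrho=\rho-1$, $m=\rho u$ and $E=\nabla\Phi=\nabla\Delta^{-1}\varrho$. The linearization at the rest state is
\begin{equation}\label{lin}
\partial_t\varrho+\dv m=0,\qquad \partial_tm-\cA m+\nabla\varrho-E=0.
\end{equation}

Our aim is to determine which data produce a given rate of decay. We begin with the known results. Li, Matsumura and Zhang \cite{LMZ} treated data that are small in $H^4\cap L^1$, and found the $L^2$ rates $t^{-3/4}$ for $\varrho$ and $t^{-1/4}$ for $m$. Wang \cite{W} included the field in the hypotheses and used the energy method of \cite{GW}. He considered neutral data with $(\varrho_0,u_0,E_0)\in H^N\cap\dot H^{-s}$, $N\ge3$, that are small in $H^3$. For $0\le s<3/2$ he proved that the $\dot H^{-s}$ norm stays bounded and that
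\begin{equation}\label{wang}
\begin{aligned}
\norm{\nabla^\ell(\varrho,u,E)(t)}_{H^{N-\ell}}&\le C_0(1+t)^{-\frac{\ell+s}2}&&(\ell\le N-1),\\
\norm{\nabla^\ell\varrho(t)}_{L^2}&\le C_0(1+t)^{-\frac{\ell+s+1}2}&&(\ell\le N-2).
\end{aligned}
\end{equation}
Global solutions in critical Besov spaces were constructed in \cite{HL,CD}; in \cite{CD} the low frequencies of $(\varrho_0,\nabla u_0)$ are small in $\dot B^{-1/2}_{2,1}$. In that framework, Shi and Xu \cite{SX} and Shi \cite{Shi} obtained the corresponding rates when the low frequencies of $(u_0,E_0)$ lie in $\dot B^{-s}_{2,\infty}$ with $-1/2<s\le3/2$. Recently Xu and Zhang \cite{XZ} extended \eqref{wang} to a fractional system and showed that its exponents are optimal for $0\le s<3/2$. Without the electric field, Besov regularity is also known to be necessary for decay in a bounded range of rates; see \cite{B} for incompressible flows and \cite{BSXZ} for compressible flows.

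The decay theorems for NSP just quoted cover a bounded range of $s$, and they do not separate the two parts of the velocity. For \eqref{lin} there is no upper limit on $s$. Moreover, \eqref{lin} splits into a damped plasma oscillation for $(\varrho,\dv m)$ and a heat equation for the solenoidal part of $m$, and each part decays at its own rate. We shall determine how much of this picture survives for \eqref{NSP}.

\smallskip
\noindent\textbf{Notation.} Let $P$ be the Leray projection and $Q=I-P$. We use $\hat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$ and
\[
\norm{f}_{\dot B^{-\sigma}_{2,\infty}}=\sup_{j\in\mathbb Z}2^{-j\sigma}\norm{\hat f}_{L^2(2^j<|\xi|\le2^{j+1})}.
\]
For an integer $N\ge2$, let $\cH^N$ be the space of pairs $(\varrho,u)$ with $u\in L^6$ and
\[
\norm{(\varrho,u)}_{\cH^N}:=\norm{\varrho}_{H^N}+\norm{\nabla u}_{H^{N-1}}+\norm{Pu}_{L^2}<\infty.
\]
This space contains $H^N\times H^N$, and it does not require $E\in L^2$. A solution in $\cH^N$ is continuous in time with values in $\cH^N$, has positive density, and satisfies $\nabla^2u\in L^2_{\rm loc}(H^{N-1})$. We set
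\begin{gather*}
\BB^{s,r}=\big\{(\varrho,m)\in\cH^2:\ \varrho,\,\dv m\in\dot B^{-s-1}_{2,\infty},\ \ Pm\in\dot B^{-r}_{2,\infty}\big\},\\
\Sigma=\big\{(s,r):\ s\ge-1,\ \ r\ge0,\ \ s\le2r+\tfrac52,\ \ r\le2s+\tfrac52\big\}.
\end{gather*}
Thus $s$ is the index of $(E,Qm)$, as in \eqref{wang}, and $\BB^{-1,0}=\cH^2$. The region $\Sigma$ contains the whole half-line $s=r\ge0$. The constants $c$, $C$ and those implicit in $\lesssim$ are independent of time, and $C_0$ may depend on the solution.
\smallskip

Our main result is the following.

\begin{theorem}\label{main}
There is $\delta_0>0$, depending only on $\mu,\lambda$ and $p$, such that the following hold on the ball $\mathcal U=\{\norm{(\varrho_0,u_0)}_{\cH^2}<\delta_0\}$.

{\rm(1)} For data in $\mathcal U\cap\cH^N$, $N\ge2$, the problem \eqref{NSP} has a unique global solution in $\cH^N$. It is bounded in $\cH^N$, and $\norm{(\varrho,u)(t)}_{\cH^2}\le C\norm{(\varrho_0,u_0)}_{\cH^2}$.

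{\rm(2)} There is a bi-Lipschitz map $\Omega:(\varrho_0,u_0)\mapsto(\varrho_*,m_*)$ from $\mathcal U$ onto a neighborhood of $0$ in $\cH^2$, with $\Omega(0)=0$, which has the following property. For every $(s,r)\in\Sigma$, the estimates
\begin{equation}\label{decay}
\norm{\varrho(t)}_{L^2}\le C_0(1+t)^{-\frac{s+1}2},\qquad\norm{Pu(t)}_{L^2}\le C_0(1+t)^{-\frac r2}
\end{equation}
hold if and only if $\Omega(\varrho_0,u_0)\in\BB^{s,r}$.

{\rm(3)} In that case, if the data are in $\cH^N$, then for $\ell=0,\dots,N$,
\begin{equation}\label{decayN}
\begin{gathered}
\norm{\nabla^\ell\varrho(t)}_{L^2}\le C_0(1+t)^{-\frac{\ell+s+1}2},\qquad
\norm{\nabla^\ell Pu(t)}_{L^2}\le C_0(1+t)^{-\frac{\ell+r}2},\\
\norm{\nabla^\ell(Qu,E)(t)}_{L^2}\le C_0(1+t)^{-\frac{\ell+s}2}\quad\text{if }\ell+s>0.
\end{gathered}
\end{equation}
Moreover, let $(\varrho^*,m^*,E^*)$ solve \eqref{lin} with data $\Omega(\varrho_0,u_0)$. Then $(\varrho-\varrho^*,u-m^*,E-E^*)$ satisfies \eqref{decayN} with $(s,r)$ replaced by
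\begin{equation}\label{prime}
s'=\min\{s+\tfrac12,\,2r+\tfrac52\},\qquad r'=\min\{r+\tfrac12,\,2s+\tfrac52\}.
\end{equation}
\end{theorem}

The map $\Omega$ does not depend on $s$, $r$ or $N$. For moderate indices it can be dropped.

\begin{theorem}\label{explicit}
Let $(\varrho_0,u_0)\in\mathcal U$ and $m_0=\rho_0u_0$. Let $(s,r)\in\Sigma$ with $s,r\le5/2$ and $(s,r)\ne(0,5/2)$. Then \eqref{decay} holds if and only if $(\varrho_0,m_0)\in\BB^{s,r}$.

In that case the norm $\norm{(\varrho,\dv m)(t)}_{\dot H^{-s-1}}$ is bounded in time, provided that it is finite at $t=0$ and $s<5/2$. The same is true of $\norm{Pm(t)}_{\dot H^{-r}}$ if $r<\min\{5/2,2s+5/2\}$.
\end{theorem}

The next theorem shows that the rates are attained and that the ranges of both equivalences are exact.

\begin{theorem}\label{sharp}
{\rm(1)} For every interior point $(s,r)$ of $\Sigma$ there are arbitrarily small smooth data for which $t^{(s+1)/2}\norm{\varrho(t)}_{L^2}$ and $t^{r/2}\norm{Pu(t)}_{L^2}$ lie between two positive constants for large $t$.

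{\rm(2)} Let $s\ge-1$ and $r\ge0$. If $s>2r+5/2$, there is an arbitrarily small solenoidal $w_*\in H^2\cap\dot B^{-r}_{2,\infty}$ such that the first estimate in \eqref{decay} fails for every solution with $Pm_*=w_*$. If $r>2s+5/2$, there is an arbitrarily small $\varrho_*\in H^2\cap\dot B^{-s-1}_{2,\infty}$ such that the second estimate fails for every solution with this $\varrho_*$ and with $Qm_*=0$.

{\rm(3)} If $(s,r)\in\Sigma$ and either $\max\{s,r\}>5/2$ or $(s,r)=(0,5/2)$, then the equivalence in Theorem \ref{explicit} fails for some arbitrarily small smooth data.
\end{theorem}

Recall that $L^q\subset\dot B^{-\sigma}_{2,\infty}$ for $1\le q\le2$ and $\sigma=3(\frac1q-\frac12)$. Taking $(s,r)=(\sigma-1,\sigma)$, $(\sigma,\sigma)$ and $(5/2,0)$ in turn, we obtain the following rates.

\begin{Corollary}\label{Lq}
Let $(\varrho_0,u_0)\in\mathcal U\cap\cH^N$, $0\le\ell\le N$, $1\le q<2$ and $\sigma=3(\frac1q-\frac12)$.

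{\rm(1)} If $\varrho_0,u_0\in L^q$, then $\norm{\nabla^\ell(\varrho,Pu)(t)}_{L^2}\le C_0(1+t)^{-(\ell+\sigma)/2}$.

{\rm(2)} If $E_0,u_0\in L^q$, then $\norm{\nabla^\ell(u,E)(t)}_{L^2}+(1+t)^{1/2}\norm{\nabla^\ell\varrho(t)}_{L^2}\le C_0(1+t)^{-(\ell+\sigma)/2}$.

{\rm(3)} If $\rho_0=1$ and $\dv u_0=0$, then $\norm{\nabla^\ell\varrho(t)}_{L^2}\le C_0(1+t)^{-7/4-\ell/2}$.
\end{Corollary}

For the decay statements, smallness can be replaced by boundedness.

\begin{Corollary}\label{large}
Let $(\varrho,u)$ be a global solution, of any size, with
\[
\sup_{t\ge0}\big(\norm{(\varrho,u,E)(t)}_{H^3}+\norm{1/\rho(t)}_{L^\infty}\big)<\infty,
\]
and define $\Omega(\varrho_0,u_0)$ by \eqref{Omega} below. Then the equivalence in Theorem \ref{main}{\rm(2)}, Theorem \ref{main}{\rm(3)} and Theorem \ref{explicit} hold for this solution.
\end{Corollary}

We add some comments on these results.

\begin{Remark}
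Under the hypotheses of \cite{W}, we have $\varrho_0u_0\in L^1\cap L^2\subset\dot H^{-s}$. So the case $0\le s=r<3/2$ of Theorem \ref{explicit} recovers \eqref{wang} and the $\dot H^{-s}$ bound, and it extends both rates to $\ell=N$. Neither neutrality nor smallness of $\norm{E_0}_{L^2}$ is needed.
\end{Remark}

\begin{Remark}
For $r=0$ the conditions on the solenoidal part hold automatically. Hence, for $-1\le s\le5/2$, we have $\norm{\varrho(t)}_{L^2}=O(t^{-(s+1)/2})$ if and only if $\varrho_0,\dv m_0\in\dot B^{-s-1}_{2,\infty}$. For the data of Corollary \ref{Lq}{\rm(3)}, the estimate \eqref{wang} gives in general only $t^{-1/2}$ in place of $t^{-7/4}$.
\end{Remark}

\begin{Remark}
The index $5/2$ is the analogue of Wiegner's threshold for incompressible flows \cite{Wi}. Faster decay there depends on nonlinear conditions; see Miyakawa and Schonbek \cite{MS} and the invariant manifolds of Gallay and Wayne \cite{GaW}. Our condition is likewise implicit, since $\Omega$ is defined through the solution. Theorem \ref{main} shows that one chart turns all the sets of data defined by \eqref{decay} into linear subspaces. This is close in spirit to the normalization of Foias and Saut \cite{FS} for discrete spectrum. We do not claim that $\Omega$ conjugates the nonlinear and linear flows.
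\end{Remark}

We explain the construction of $\Omega$ on the model $\partial_tv-\Delta v=\partial_1(v^2)$. Suppose that $\norm{v(t)}_{L^2}\lesssim(1+t)^{-s/2}$ with $s>2$. For any $T=T(\xi)$,
\[
\hat v(t,\xi)=e^{-(t-T)|\xi|^2}\hat v(T,\xi)+i\xi_1\int_T^te^{-(t-\tau)|\xi|^2}\widehat{v^2}(\tau,\xi)\,d\tau.
\]
If $T=0$, the last term has size $|\xi_1|\int_0^\infty\norm{v}_{L^2}^2d\tau$ for $t|\xi|^2\ll1$, so its $L^2$ norm cannot decay faster than $t^{-5/4}$. If $T=|\xi|^{-2}$, it is $O(|\xi|t^{1-s})$ on the set $t|\xi|^2\le1$, and its $L^2$ norm there is $O(t^{-s-1/4})$. This is smaller than $t^{-s/2}$, however large $s$ is. The first term is still a free heat flow, and its initial value plays the role of $\Omega$.

For \eqref{NSP} we must also separate the two parts of the flow. In addition, when $s<-1/2$, the quadratic terms are supercritical for the parabolic scaling. We handle both points by using the plasma oscillation. At low frequency the three modes oscillate in time with frequencies close to $-1$, $0$ and $1$, and two integrations by parts in time remove the nonresonant quadratic and cubic terms. This is the normal form method of Shatah \cite{Sh}. It was applied to the Euler-Poisson system by Guo \cite{G} and, without neutrality, by Germain, Masmoudi and Pausader \cite{GMP}. Rousset and Sun \cite{RS} applied it to NSP to obtain stability uniformly in the viscosity. Unlike these works, we use no dispersive estimates and no localization of the data. We also use a cancellation between the electric and kinetic stresses of a plasma wave, which is familiar from the quasineutral limit \cite{Gr,JLL}.

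The two oblique sides of $\Sigma$ have a physical meaning. A solenoidal flow $w$ induces the density $\dv\dv(w\otimes w)$. A damped plasma wave drives a solenoidal flow through the force $\nu P(\varrho\nabla\partial_t\varrho)$, as in Eckart's acoustic streaming \cite{E}.

Section \ref{sec2} treats the high frequencies and Section \ref{sec3} the low frequencies. The theorems are proved in Sections \ref{sec4} and \ref{sec5}, and the analytic tools are collected in the Appendix.

\section{Energy estimates}\label{sec2}

For $U=(\varrho,u)$, the system \eqref{NSP} reads
\begin{equation}\label{pert}
\left\{\begin{array}{l}
\partial_t\varrho+\dv u=G_1(U):=-u\cdot\nabla\varrho-\varrho\dv u\\
\partial_tu-\cA u+\nabla\varrho-E=G_2(U):=-u\cdot\nabla u-h_1(\varrho)\cA u-h_2(\varrho)\nabla\varrho,
\end{array}\right.
\end{equation}
where $h_1(\varrho)=\varrho/\rho$ and $h_2(\varrho)=p'(\rho)/\rho-1$. Fix $R=\min\{1,2/\nu\}$. We let $f^L$ and $f^H$ be the parts of $f$ obtained by restricting $\hat f$ to $|\xi|\le R$ and to $|\xi|>R$.

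The local theory in $\cH^N$ reduces to the usual one in $H^N$. Put $\bar u=\cos t\,Qu_0^L+\sin t\,E_0^L$. This function is smooth and bounded, and its gradient lies in every $H^k$. The unknowns $u_1=u-\bar u$ and $E_1=E-\partial_t\bar u$ have data in $H^N$ and satisfy
\[
\partial_tu_1-\rho^{-1}\cA u_1=E_1+\rho^{-1}(\cA\bar u-\nabla p)-u\cdot\nabla u,\qquad\partial_tE_1=-Q(u_1+\varrho u).
\]
Together with the continuity equation, this is the compressible Navier-Stokes system with lower-order terms added. The standard iteration (see \cite{MN,V}) gives a unique local solution, which continues as long as $\norm{U}_{\cH^2}+\norm{1/\rho}_{L^\infty}$ stays bounded. Regularity in $\cH^N$ persists on the same interval, because the $H^N$ energy estimate has the integrable Gronwall factor $C(1+\norm{\nabla u}_{H^2}^2)$.

We now estimate $U^H$, using the interactive functional of \cite{MN,W}. For $k\ge1$ and a small $\beta_k>0$, set
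\begin{gather*}
\cE_k[U]=\norm{(\varrho,u,E)^H}_{H^k}^2+\beta_k\langle u^H,\nabla\varrho^H\rangle_{H^{k-1}}\sim\norm{U^H}_{H^k}^2,\\
\cG_k[U]=\norm{\varrho^H}_{H^k}+\norm{u^H}_{H^{k+1}},\qquad A[U]=\norm{U^L}_{L^\infty}+\norm{U^H}_{H^2}.
\end{gather*}

\begin{lemma}\label{high}
For $2\le k\le N$ there is $\delta_k>0$ such that, whenever $A[U]\le\delta_k$,
\begin{equation}\label{highk}
\frac d{dt}\cE_k+c\,\cG_k^2\lesssim\norm{u^H}_{H^3}^2\cE_k+\norm{G(U^L)^H}_{H^k}^2,\qquad G=(G_1,G_2).
\end{equation}
For $k=2$ the first term on the right can be omitted.
\end{lemma}

\begin{proof}
Take the $H^k$ inner products of the two equations in \eqref{pert} with $(1+(-\Delta)^{-1})\varrho^H$ and $u^H$. The linear coupling terms cancel, and the viscosity controls $\norm{u^H}_{H^{k+1}}^2$. Next, with inner products and norms in $H^{k-1}$,
\[
\frac d{dt}\langle u^H,\nabla\varrho^H\rangle+\norm{\nabla\varrho^H}^2+\norm{\varrho^H}^2
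=\langle\cA u^H+G_2,\nabla\varrho^H\rangle+\langle\dv u^H-G_1,\dv u^H\rangle.
\]
Hence, for $\beta_k$ small, any $k\ge1$ and any right-hand side $G$,
\begin{equation}\label{linE}
\frac d{dt}\cE_k+c\,\cG_k^2\lesssim|\langle G_1,\varrho^H\rangle_{H^k}|+\norm{G^H}_{H^{k-1}}^2.
\end{equation}

Write $G(U)=G(U^L)+G^\sharp$ and $h_i^\sharp=h_i(\varrho)-h_i(\varrho^L)$. Then
\begin{equation}\label{Gsharp}
\begin{split}
-G_1^\sharp&=u\cdot\nabla\varrho^H+u^H\cdot\nabla\varrho^L+\varrho^H\dv u+\varrho^L\dv u^H,\\
-G_2^\sharp&=u\cdot\nabla u^H+u^H\cdot\nabla u^L+h_1(\varrho^L)\cA u^H+h_1^\sharp\cA u+h_2(\varrho^L)\nabla\varrho^H+h_2^\sharp\nabla\varrho.
\end{split}
\end{equation}
By Bernstein's inequality, all derivatives of $U^L$ are $O(A)$ in $L^\infty$. By Moser's estimate, $\norm{h_i^\sharp}_{H^j}\lesssim\norm{\varrho^H}_{H^j}$ for $j\le k$. We put the low-frequency factors in $W^{k,\infty}$ and apply Lemma \ref{sob} to the remaining products. This gives
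\begin{align*}
\norm{G^\sharp}_{H^{k-1}}+\norm{G_1^\sharp+u\cdot\nabla\varrho^H}_{H^k}&\lesssim A\cG_k+\norm{u^H}_{H^3}\norm{\varrho^H}_{H^k},\\
|\langle u\cdot\nabla\varrho^H,\varrho^H\rangle_{H^k}|&\lesssim\big(A\cG_k+\norm{u^H}_{H^3}\norm{\varrho^H}_{H^k}\big)\cG_k.
\end{align*}
Now \eqref{highk} follows from \eqref{linE} and Young's inequality. Finally, $\norm{u^H}_{H^3}^2\cE_2\lesssim A^2\cG_2^2$, which can be absorbed.
\end{proof}

The difference of two solutions is estimated with one derivative less.

\begin{lemma}\label{highdiff}
There is $\delta_1>0$ with the following property. If $U,U'$ are solutions with $A[U],A[U']\le\delta_1$, then $\tilde U=U-U'$ satisfies
\begin{align*}
\frac d{dt}\cE_1[\tilde U]+c\,\cE_1[\tilde U]\lesssim{}&\norm{(u,u')^H}_{H^3}^2\cE_1[\tilde U]+\norm{\tilde U^L}_{L^\infty}^2\norm{(U,U')^H}_{H^2}^2\\
&+\norm{(G(U^L)-G(U'^L))^H}_{H^1}^2.
\end{align*}
\end{lemma}

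\begin{proof}
We apply \eqref{linE} with $k=1$ to $\tilde U$. Let $\tilde G^\sharp$ be the difference of the expressions \eqref{Gsharp} for the two solutions. The difference of the functions $h_i^\sharp$ is bounded pointwise by $C|\tilde\varrho^H|+C|\tilde\varrho^L||\varrho'^H|$. Using $H^2\cdot H^1\subset H^1$ and $H^1\cdot H^1\subset L^2$ on each term, we get
\begin{align*}
&\norm{\tilde G^\sharp}_{L^2}+\norm{\tilde G_1^\sharp+u\cdot\nabla\tilde\varrho^H}_{H^1}\\
&\quad\lesssim\delta_1\cG_1[\tilde U]+\norm{(u,u')^H}_{H^3}\norm{\tilde\varrho^H}_{H^1}+\norm{\tilde U^L}_{L^\infty}\norm{(U,U')^H}_{H^2}.
\end{align*}
An integration by parts gives $|\langle u\cdot\nabla\tilde\varrho^H,\tilde\varrho^H\rangle_{H^1}|\lesssim(\delta_1+\norm{u^H}_{H^3})\norm{\tilde\varrho^H}_{H^1}^2$. We conclude by Young's inequality.
\end{proof}

\section{Negative Besov estimates}\label{sec3}

At low frequency we work with the momentum, because its nonlinearity is a divergence. Indeed, $\partial_tE=-Qm$ and
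\begin{equation}\label{mom}
\begin{gathered}
\partial_tm-\cA m+\nabla\varrho-E=\dv\cT,\\
\cT=E\otimes E-\tfrac12|E|^2I-m\otimes u-(p(\rho)-p(1)-\varrho)I-\mathbb S(\varrho u),
\end{gathered}
\end{equation}
where $\mathbb S(v)=\mu(\nabla v+\nabla v^T)+\lambda(\dv v)I$. For $|\xi|\le R$ the eigenvalues of the linear part are
\[
\gamma_0=-\mu|\xi|^2,\qquad\gamma_\pm=-\tfrac\nu2|\xi|^2\pm i\omega,\qquad\omega=\big(1+|\xi|^2-\tfrac{\nu^2}4|\xi|^4\big)^{1/2}\in[1,\sqrt2].
\]
We identify symbols with Fourier multipliers, and the indices $\pm$ with $\pm1$. For $\kappa\in\{-1,0,1\}$,
\begin{equation}\label{nonres}
\gamma_\kappa=i\kappa+O(|\xi|^2),\qquad|ik-\gamma_\kappa|\ge\tfrac12\quad\text{for every integer }k\ne\kappa.
\end{equation}
Define the \emph{modes} $z_0=Pm^L$ and $z_\pm=\mp(2i\omega)^{-1}(Qm^L+\gamma_\mp E^L)$. Then
\begin{gather}
E^L=z_++z_-,\qquad m^L=z_0-\gamma_+z_+-\gamma_-z_-,\label{modes}\\
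(\partial_t-\gamma_\kappa)z_\kappa=\Pi_\kappa\dv\cT^L,\qquad\Pi_0=P,\quad\Pi_\pm=\mp(2i\omega)^{-1}Q.\label{modeeq}
\end{gather}

We measure the modes in time-weighted Besov norms. For $j\le-1$, let $\Delta_j$ restrict the Fourier transform to $R2^j<|\xi|\le R2^{j+1}$. Put $\Delta_0f=f^H$ and $\norm f_j=\norm{\Delta_jf}_{H^2}$. Let
\[
I_j(t)=\{j\}\cup\{k:\ j<k\le0,\ 4^kt\le1\},\qquad\psi_j^{\sigma,\alpha}(t)=\sum_{k\in I_j(t)}2^{\alpha(j-k)+\sigma k}.
\]
For $\sigma\ge-1$ and $K\ge1$, consider the norm
\begin{equation}\label{norm}
\sup_t\,\sup_{j\le0}\ \frac{(1+4^jt)^K\norm{f(t)}_j}{\psi_j^{\sigma,\alpha}(t)}
\end{equation}
on functions $f=\sum_j\Delta_jf$. It defines the space $Y_K^\sigma$ when $\alpha=3/2$, and the space $X_K^\sigma$ when $\alpha=5/2$. We call $\sigma$ the \emph{order}. The weight is nonincreasing in $t$, it equals $2^{j\sigma}$ for $t\ge4^{-j}$, and
\begin{equation}\label{psi0}
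2^{j\sigma}\le\psi_j^{\sigma,\alpha}(t)\lesssim2^{j\min\{\sigma,\alpha\}}\quad\text{if }\sigma\ne\alpha.
\end{equation}

The symbol $\partial^k$ will denote any matrix Fourier multiplier whose symbol is $O(|\xi|^k)$ and is supported in $|\xi|\le R$. The following facts are immediate from the definition. The spaces decrease as $\sigma$ or $K$ increases, bounded multipliers act on them, and
\begin{equation}\label{rule1}
X_K^\sigma\subset Y_K^\sigma,\qquad\partial:Y_K^\sigma\to X_K^{\sigma+1}.
\end{equation}
Also, if $f\in Y^\sigma_K$, then $f^H$ lies in $X_K^{\sigma'}$ for every $\sigma'$. Lemma \ref{prod} provides the product rule
\begin{equation}\label{rule2}
Y_K^a\cdot Y_K^b\subset Y_{K+1/4}^{a+b+3/2}\qquad(a,b\ge-1,\ \ 2K>a+b).
\end{equation}

Given times $T_j\ge0$, define
\[
S_\kappa g(t)=\sum_{j\le-1}e^{(t-T_j)\gamma_\kappa}\Delta_jg(T_j),\qquad
\cD_\kappa g(t)=\sum_{j\le-1}\int_{T_j}^te^{(t-\tau)\gamma_\kappa}\Delta_jg(\tau)\,d\tau.
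\]
By Lemma \ref{duh},
\begin{equation}\label{rule3}
S_\kappa:X_K^\sigma\to X_K^\sigma,\qquad\cD_\kappa:X_K^{\sigma+2}\to X_K^\sigma.
\end{equation}
This holds for every $\sigma$ if $T_j=4^{-j}$, and for $\sigma<5/2$ if $T_j=0$. For $g=g^L$, Duhamel's formula reads $g=S_\kappa g+\cD_\kappa(\partial_t-\gamma_\kappa)g$. Hence, for an integer $k\ne\kappa$,
\begin{equation}\label{NF}
\cD_\kappa g=(ik-\gamma_\kappa)^{-1}\big\{g-S_\kappa g-\cD_\kappa(\partial_t-ik)g\big\},
\end{equation}
and the multiplier in front is bounded by \eqref{nonres}.

The basic norm of a solution is
\[
\cN_K=\norm\varrho_{Y_K^0}+\norm u_{Y_K^{-1}}+\norm{Pu}_{Y_K^0}.
\]
By \eqref{rule2}, $m-u=\varrho u$ has norm $O(\cN_K^2)$ in $Y^{1/2}_{K+1/4}$. So $\cN_K$ controls $z_\pm$ in $Y_K^{-1}$ and $z_0$ in $Y_K^0$. The next lemma is the main estimate of the paper.

\begin{lemma}\label{key}
Let $s\ge-1$, $r\ge0$, $\theta=\min\{s,r\}$, $\sigma_\pm=s$ and $\sigma_0=r$. Let $K$ be large in terms of $s$ and $r$. Consider a solution whose density stays in a compact subset of $(0,\infty)$, with $\cN_K<\infty$ and $z_\kappa\in Y_K^{\sigma_\kappa}$. Assume either that the solution is global and $T_j=4^{-j}$, or that $T_j=0$ and $(s,r)=(-1,0)$. Then
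\begin{equation}\label{decomp}
z_\kappa-S_\kappa z_\kappa=B_\kappa(z,z)+\cR_\kappa,\qquad\cR_\kappa\in X_{K+1/4}^{\min\{\sigma_\kappa+1/2,\,2\theta+7/2\}}.
\end{equation}
Here $z=(z_-,z_0,z_+)$, and $B_\kappa(f,g)$ is a fixed finite sum of bilinear terms of the forms
\begin{equation}\label{Bforms}
\partial(fg),\qquad S_\kappa\partial(fg),\qquad\cD_\kappa\partial(f\,\partial^2g),\qquad\cD_\kappa\partial(\partial f\,\partial g).
\end{equation}
Consequently, with $s',r'$ given by \eqref{prime},
\begin{equation}\label{gain}
z_\pm-S_\pm z_\pm\in X_{K+1/4}^{s'},\qquad z_0-S_0z_0\in X_{K+1/4}^{r'},\qquad\varrho u\in Y_{K+1/4}^{\max\{s',r'\}}.
\end{equation}
If the norms in the hypothesis are at most $M$, then those in the conclusion are $O(M^2)$ for $M$ in a bounded set, uniformly in the time interval.
\end{lemma}

\begin{proof}
Every term below contains a product, so it gains $1/4$ in $K$ by \eqref{rule2}. We omit $K$ from the notation. When $T_j=0$, we lower the order of each term before applying \eqref{rule3}, so that the result has order at most $1/2$.

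\emph{Step 1: expansion of the nonlinearity.} By \eqref{modes}, we have $E,m\in Y^\theta$ and $\varrho\in Y^{\theta+1}$. Lemma \ref{comp} gives $\varrho u=h_1(\varrho)m\in Y^{2\theta+5/2}$, and hence $u\in Y^\theta$. We insert $u=m-\varrho m+\varrho^2u$ and $\varrho u=\varrho m-\varrho^2u$ into $\cT$. Its quadratic part is
\[
\mathcal Q(E,m)=E\otimes E-m\otimes m-\tfrac12\big(|E|^2+p''(1)\varrho^2\big)I-\mathbb S(\varrho m),\qquad\varrho=\dv E,
\]
and we claim that
\[
\cT^L-\big(\mathcal Q(E^L,m^L)+\varrho^Lm^L\otimes m^L\big)^L\in Y^{2\theta+9/2}.
\]
Indeed, a term with a high-frequency factor has any prescribed order. The term $\varrho^2m\otimes u$ has order $4\theta+13/2$. The remaining terms are $\partial(\varrho^2u)$ and $\varrho^2h(\varrho)$ with $h(0)=0$, and they have order $3\theta+6$. Both orders are at least $2\theta+9/2$, because $\theta\ge-1$.

We now substitute \eqref{modes}. Writing $z$ for any mode, we obtain
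\begin{equation}\label{expand}
(\partial_t-\gamma_\kappa)z_\kappa=\sum\partial(zz)+\sum\partial(z\,\partial^2z+\partial z\,\partial z)+\sum\partial(zz\,\partial z)\pmod{X^{2\theta+11/2}}.
\end{equation}
In the cubic terms the factors may carry bounded multipliers. Put $\dot z_\kappa=(\partial_t-i\kappa)z_\kappa$. The three sums have orders $2\theta+5/2$, $2\theta+9/2$ and $3\theta+5$. Therefore
\begin{equation}\label{dot}
\dot z_\kappa=\partial^2z_\kappa+\sum\partial(zz)+e_\kappa,\qquad e_\kappa\in X^{2\theta+4},\qquad\dot z_\kappa\in X^{\theta+3/2}.
\end{equation}

The \emph{frequency} of a monomial in the modes is the sum $k$ of their indices. The operator $\partial_t-ik$ acts on such a monomial by replacing one factor $z$ at a time by $\dot z$. We call the monomial \emph{resonant} in the equation for $z_\kappa$ if $k=\kappa$.

\emph{Step 2: quadratic terms.} We apply $\cD_\kappa$ to \eqref{expand}. The error term gives an element of $X^{2\theta+7/2}$, and the second sum is placed in $B_\kappa$.

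Up to a multiple of $I$, the first sum comes from the tensor
\[
(z_++z_-)\otimes(z_++z_-)-(z_0-iz_++iz_-)\otimes(z_0-iz_++iz_-).
\]
The products of $z_+$ with $z_-$ cancel in this expression, and $P\dv$ annihilates multiples of $I$. So for $\kappa=0$ the first sum contains no product of $z_+$ with $z_-$. It follows that, for every $\kappa$, its resonant terms have the form $\partial(z_\kappa z_0)$. These satisfy
\[
\cD_\kappa\partial(z_\kappa z_0)\in X^{\sigma_\kappa+r+1/2}\subset X^{\sigma_\kappa+1/2}.
\]

To each nonresonant term we apply \eqref{NF}. This produces the terms $\partial(zz)$ and $S_\kappa\partial(zz)$, which are placed in $B_\kappa$, and the terms $\cD_\kappa\partial(z\dot z)$. By \eqref{dot},
\[
\cD_\kappa\partial(z\dot z)=\cD_\kappa\partial(z\,\partial^2z)+\sum\cD_\kappa\partial(z\,\partial(zz))+\cD_\kappa\partial(z\,e).
\]
The first term on the right is placed in $B_\kappa$, which is now completely defined. The last term lies in $X^{3\theta+9/2}\subset X^{2\theta+7/2}$.

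\emph{Step 3: cubic terms.} It remains to treat $\cD_\kappa g$ for $g=\partial(zz\,\partial z)$ and $g=\partial(z\,\partial(zz))$. In both cases $g\in X^{3\theta+5}$. If $g$ has frequency $k\ne\kappa$, then $(\partial_t-ik)g\in X^{3\theta+13/2}$ by \eqref{dot}. So \eqref{NF} gives $\cD_\kappa g\in X^{3\theta+9/2}\subset X^{2\theta+7/2}$.

If three numbers from $\{-1,0,1\}$ add up to $\kappa$, then one of them equals $\kappa$. Thus a resonant $g$ contains the factor $z_\kappa$, and
\[
\cD_\kappa g\in X^{\sigma_\kappa+2\theta+3}\subset X^{\sigma_\kappa+1}.
\]
This proves \eqref{decomp}.

Finally, \eqref{rule1}--\eqref{rule3} and \eqref{Bforms} give
\begin{equation}\label{Bmap}
B_\kappa:Y^a\times Y^b\to X^{a+b+5/2}\qquad(a,b\ge-1),
\end{equation}
where we take $a=b=-1$ if $T_j=0$. Since $s'=\min\{s+\frac12,2\theta+\frac52\}$ and $r'=\min\{r+\frac12,2\theta+\frac52\}$, we obtain \eqref{gain}.
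\end{proof}

We record three consequences of this proof. From now on, $K_0$ is a fixed value of $K$ that works for $(s,r)=(-1,0)$.

\begin{lemma}\label{extra}
{\rm(1)} Consider two global solutions with $\cN_{K_0}\le\delta$, where $\delta$ is small. Let $\tilde\cN$ be the norm $\cN_{K_0}$ of their difference, computed with $H^1$ in place of $H^2$. Then, for $(s,r)=(-1,0)$ and either choice of $T_j$, the differences of the quantities in \eqref{gain} have norm $O(\delta\tilde\cN)$, again with $H^1$ in place of $H^2$.

{\rm(2)} Let $T_j=4^{-j}$. If $z\in L^\infty(0,\infty;L^2)$ and $\nabla z\in L^2(0,\infty;L^2)$, then $\norm{B_\kappa(z,z)(0)}_j\le C_02^{5j/2}$.

{\rm(3)} Let $\zeta=(\zeta_-,0,\zeta_+)$ be the modes of a solution $(\varrho^*,n^*,E^*)$ of \eqref{lin} with $Pn^*=0$ and spectrum in $|\xi|\le R/2$. Then $(\partial_t-\mu\Delta)B_0(\zeta,\zeta)=P\dv\mathcal Q(E^*,n^*)$.
\end{lemma}

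\begin{proof}
(1) Every term in the preceding proof is multilinear, of degree at least two, in the unknowns and in functions $h(\varrho)$ with $h(0)=0$. We take differences one factor at a time, and use the last assertions of Lemmas \ref{prod} and \ref{comp}.

(2) For the first two forms in \eqref{Bforms}, use $\norm{\partial(fg)}_j\lesssim2^{5j/2}\norm f_{L^2}\norm g_{L^2}$. For the other two, the inequality $|\eta|^2\le2|\eta||\xi-\eta|+|\xi|^2$ gives
\[
\norm{\partial(f\,\partial^2g)}_j+\norm{\partial(\partial f\,\partial g)}_j\lesssim2^{5j/2}\big(\norm{\nabla f}_{L^2}\norm{\nabla g}_{L^2}+4^j\norm f_{L^2}\norm g_{L^2}\big).
\]
We then integrate over $[0,4^{-j}]$.

(3) Here $\dot\zeta_\kappa=(\gamma_\kappa-i\kappa)\zeta_\kappa$ exactly, and the terms $\partial(\zeta_0\zeta_0)$ vanish. So Step 2 gives $B_0(\zeta,\zeta)=\cD_0P\dv\mathcal Q(E^*,n^*)$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{explicit}}\label{sec4}

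We first construct the global solution. We shall prove at the same time that
\begin{equation}\label{allK}
\cN_K\le C_K\norm{U_0}_{\cH^2}\quad\text{for every }K,
\end{equation}
with $\delta_0$ independent of $K$.

\begin{proof}[Proof of Theorem \ref{main}{\rm(1)}]
We work on a compact interval of existence on which $\cN_{K_0}$ is small. By Lemma \ref{rate},
\begin{equation}\label{Asmall}
A[U](t)\lesssim\cN_{K_0}(1+t)^{-1/4}.
\end{equation}
So we may assume that $A[U]\le\min\{\delta_1,\delta_2\}$ and $1/2\le\rho\le2$.

Let $K\ge K_0$. By \eqref{rule2} and Lemma \ref{comp},
\begin{equation}\label{forcing}
\norm{G(U^L)^H}_{H^2}\lesssim\cN_K^2(1+t)^{-K-1/4}.
\end{equation}
Lemma \ref{high} with $k=2$ then gives
\begin{equation}\label{highbound}
(1+t)^{K+1/4}\norm{U^H(t)}_{H^2}+\Big(\int_0^t\norm{u^H}_{H^3}^2\,d\tau\Big)^{1/2}\lesssim\norm{U_0}_{\cH^2}+\cN_K^2.
\end{equation}
For the low frequencies we use Lemma \ref{key} with $T_j=0$:
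\begin{equation}\label{lowbound}
\norm{z_\pm-e^{t\gamma_\pm}z_\pm(0)}_{X^{-1/2}_{K+1/4}}+\norm{z_0-e^{t\gamma_0}z_0(0)}_{X^{1/2}_{K+1/4}}+\norm{\varrho u}_{Y^{1/2}_{K+1/4}}\lesssim\cN_K^2.
\end{equation}
Since $\norm{(\nabla z_\pm,z_0)(0)}_{L^2}\lesssim\norm{U_0}_{\cH^2}$, these estimates and \eqref{modes} imply
\begin{equation}\label{boot}
\cN_{K+1/4}\le C\big(\norm{U_0}_{\cH^2}+\cN_K^2\big).
\end{equation}
Here $C$ depends on $K$ and on an upper bound for $\cN_K$. By Lemma \ref{rate}, they also bound $\norm{U(t)}_{\cH^2}$ by the right-hand side of \eqref{boot}.

By \eqref{psi0}, the weights $\psi_j^{\sigma,3/2}$ in $\cN_{K_0}$ may be replaced by $2^{j\sigma}$. The resulting norm depends continuously on the length of the interval, and it is $O(\norm{U_0}_{\cH^2})$ at $t=0$. If $\delta_0$ is small, \eqref{boot} with $K=K_0$ and a continuity argument give global existence, the bound in $\cH^2$, and \eqref{allK} for $K=K_0$. Iterating \eqref{boot} gives \eqref{allK} for all $K$, with no further smallness.

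Now let $U_0\in\cH^N$. The function $G(U^L)$ is bounded in every $H^k$. By \eqref{forcing} and interpolation, $G(U^L)^H$ therefore decays in $H^N$ faster than any power of $t$. By \eqref{Asmall}, Lemma \ref{high} applies with $k=N$ for large $t$. Gronwall's lemma and \eqref{highbound} yield
\begin{equation}\label{highN}
\norm{U^H(t)}_{H^N}\le C_0(1+t)^{-K}\quad\text{for every }K.
\end{equation}
In particular, $U$ is bounded in $\cH^N$.
\end{proof}

From now on, $X^\sigma$ and $Y^\sigma$ denote the intersections over all $K$, and $T_j=4^{-j}$ unless stated otherwise. Put $z_\kappa^*=S_\kappa z_\kappa$. We define $\Omega(U_0)=(\varrho_*,m_*)$ by
\begin{equation}\label{Omega}
\varrho_*=\varrho_0^H+\dv(z_+^*+z_-^*)(0),\qquad m_*=m_0^H+(z_0^*-\gamma_+z_+^*-\gamma_-z_-^*)(0).
\end{equation}
The solution of \eqref{lin} with these data is real and has the modes $z^*_\kappa$. Its $j$-th block agrees with that of $(\varrho,m)$ at time $4^{-j}$, for each $j\le-1$. Since $\Omega(U_0)^H=(\varrho_0,m_0)^H$, we have $U_0\in\cH^N$ if and only if $\Omega(U_0)\in\cH^N$.

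\begin{lemma}\label{lip}
If $\delta_0$ is small, then $\Omega-{\rm Id}:\mathcal U\to\cH^2$ has Lipschitz constant at most $1/2$.
\end{lemma}

\begin{proof}
Take two solutions, and let $\tilde\cN$ be as in Lemma \ref{extra}(1). It is finite by \eqref{allK}. By Lemmas \ref{prod} and \ref{comp}, the last two terms in Lemma \ref{highdiff} are $O(\delta_0^2\tilde\cN^2(1+t)^{-2K_0})$. Gronwall's lemma and \eqref{highbound} give
\[
(1+t)^{K_0}\norm{\tilde U^H(t)}_{H^1}\lesssim\norm{\tilde U_0}_{\cH^2}+\delta_0\tilde\cN.
\]
Lemma \ref{extra}(1) with $T_j=0$ gives the same bound for the low-frequency part of $\tilde\cN$. Hence $\tilde\cN\lesssim\norm{\tilde U_0}_{\cH^2}$.

Next we use Lemma \ref{extra}(1) with $T_j=4^{-j}$ and evaluate at $t=0$. It shows that the maps $U_0\mapsto\nabla(z_\pm-z_\pm^*)(0)$ and $U_0\mapsto(z_0-z_0^*)(0)$ have Lipschitz constant $O(\delta_0)$ with values in $L^2$. So $\Omega(U_0)-(\varrho_0,m_0)$ has Lipschitz constant $O(\delta_0)$ in $\cH^2$. The same holds for $m_0-u_0=\varrho_0u_0$, because $\norm{\varrho_0u_0}_{H^2}\lesssim\norm{\varrho_0}_{H^2}\norm{\nabla u_0}_{H^1}$.
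\end{proof}

By the contraction principle, $\Omega$ is a bi-Lipschitz map of $\mathcal U$ onto an open set that contains the ball of radius $\delta_0/2$. All the decay statements rest on the following induction.

\begin{lemma}\label{ind}
Let $(s,r)\in\Sigma$. Assume one of the conditions
\begin{itemize}
\item[(P1)] $\varrho_*,\dv m_*\in\dot B_{2,\infty}^{-s-1}$;
\item[(P2)] the first estimate in \eqref{decay} holds;
\item[(P3)] $s<5/2$ and $\varrho_0,\dv m_0\in\dot B_{2,\infty}^{-s-1}$.
\end{itemize}
Assume also one of the conditions
\begin{itemize}
\item[(V1)] $Pm_*\in\dot B_{2,\infty}^{-r}$;
\item[(V2)] the second estimate in \eqref{decay} holds;
\item[(V3)] $r<5/2$ and $Pm_0\in\dot B_{2,\infty}^{-r}$.
\end{itemize}
Then $\Omega(U_0)\in\BB^{s,r}$, $z_\pm\in Y^s$ and $z_0\in Y^r$.
\end{lemma}

\begin{proof}
Put $s_n=\min\{s,-1+n/2\}$ and $r_n=\min\{r,n/2\}$. Since $(s,r)\in\Sigma$,
\[
s_{n+1}\le\min\{s_n+\tfrac12,2r_n+\tfrac52\},\qquad r_{n+1}\le\min\{r_n+\tfrac12,2s_n+\tfrac52\}.
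\]
We prove the conclusion for $(s_n,r_n)$ by induction. For $n=0$ it follows from \eqref{allK}. Suppose that it holds for $n$, and write $a=s_{n+1}$ and $b=r_{n+1}$. By \eqref{gain},
\begin{equation}\label{step}
z_\pm-z_\pm^*\in X^a,\qquad z_0-z_0^*\in X^b,\qquad\varrho u\in Y^b.
\end{equation}
It is enough to show that
\begin{equation}\label{goal}
\norm{z_\pm^*(0)}_j\le C_02^{ja},\qquad\norm{z_0^*(0)}_j\le C_02^{jb}.
\end{equation}
Indeed, \eqref{goal} says that $\Omega(U_0)\in\BB^{a,b}$, and it implies $z_\pm^*\in X^a$ and $z_0^*\in X^b$.

The first bound is already known if $a=-1$, and the second if $b=0$. They are part of the hypothesis under (P1) and (V1), respectively. Under (P3) and (V3), they follow from \eqref{step} at $t=0$ and \eqref{psi0}.

Assume (P2) and $a>-1$. By \eqref{step} and Lemma \ref{rate}, the function $y=\dv(z_+^*+z_-^*)$ satisfies $\norm{y(t)}_{L^2}\le C_0(1+t)^{-(a+1)/2}$. Moreover,
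\[
y(t+1)-e^{\gamma_\mp}y(t)=(e^{\gamma_\pm}-e^{\gamma_\mp})\,e^{t\gamma_\pm}\dv z_\pm^*(0).
\]
We have $|e^{\gamma_+}-e^{\gamma_-}|\ge c$, because $\omega\in[1,\sqrt2]$. Also $|e^{t\gamma_\pm}|\ge c$ on the $j$-th block when $t=4^{-j}$. Since $z^*_\pm$ are gradients, the first bound in \eqref{goal} follows.

Assume (V2) and $b>0$. From $z_0=(Pu+P(\varrho u))^L$ and \eqref{step} we get $\norm{z_0^*(t)}_{L^2}\le C_0(1+t)^{-b/2}$. Taking $t=4^{-j}$ gives the second bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(2)} and {\rm(3)}]
By Lemma \ref{ind}, \eqref{decay} implies $\Omega(U_0)\in\BB^{s,r}$. Conversely, let $\Omega(U_0)\in\BB^{s,r}$. Lemma \ref{ind} shows that \eqref{gain} applies, so
\[
(\varrho-\varrho^*)^L\in Y^{s'+1},\qquad(E-E^*)^L,\ Q(u-m^*)^L\in Y^{s'},\qquad P(u-m^*)^L\in Y^{r'}.
\]
The low-frequency parts of $\varrho^*$, $(E^*,Qm^*)$ and $Pm^*$ lie in $Y^{s+1}$, $Y^s$ and $Y^r$. Also $s'\ge s$ and $r'\ge r$. Lemma \ref{rate} now gives all the stated estimates at low frequency, except when the exponent is zero. In that case we use part (1).

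At high frequency we use \eqref{highN}. The linear solution decays exponentially there, by \eqref{linE} with $G=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
We must show that if one of $\Omega(U_0)$ and $(\varrho_0,m_0)$ lies in $\BB^{s,r}$, then so does the other.

Suppose first that $s,r<5/2$. Lemma \ref{ind} and \eqref{gain} give $z_\kappa-z_\kappa^*\in X^{\sigma_\kappa}$. By \eqref{psi0}, $\norm{(z_\kappa-z_\kappa^*)(0)}_j\le C_02^{j\sigma_\kappa}$, which proves the claim.

Now suppose that $\max\{s,r\}=5/2$. The hypotheses then force $s>0$. We apply Lemmas \ref{ind} and \ref{key} to the pair $(\min\{s,9/4\},\min\{r,9/4\})\in\Sigma$. For every $\kappa$ whose index has been lowered, we get $\cR_\kappa\in X^{11/4}$. The hypothesis of Lemma \ref{extra}(2) holds by Lemma \ref{rate}: for $z_\pm$ because $s>0$, and for $z_0$ because of \eqref{lowbound}. Hence $\norm{(z_\kappa-z_\kappa^*)(0)}_j\le C_02^{5j/2}$ for these $\kappa$. The other modes are treated as in the first case.

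For the Sobolev norms, write
\[
z_\kappa(t)=e^{t\gamma_\kappa}z_\kappa(0)-e^{t\gamma_\kappa}(z_\kappa-z_\kappa^*)(0)+(z_\kappa-z_\kappa^*)(t).
\]
By \eqref{psi0}, an element of $X^{\sigma'}$ is bounded in $\dot H^{-\sigma}$ when $-1\le\sigma<\min\{\sigma',5/2\}$. The hypotheses give $s<\min\{s',5/2\}$ in the first assertion and $r<\min\{r',5/2\}$ in the second. So both follow from \eqref{gain}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{large}]
We show that $U(t_0)\in\mathcal U$ for some $t_0$. The physical energy identity gives $\nabla u\in L^2(0,\infty;L^2)$. From \eqref{pert} and the uniform bounds, after an integration by parts in the viscous term, we get
\[
\frac d{dt}\int u\cdot\nabla\varrho\,dx+\norm\varrho_{L^2}^2+\int\frac{p'(\rho)}\rho|\nabla\varrho|^2\,dx\le C_0\norm{\nabla u}_{L^2}.
\]
Averaging in time, we find $t_n\to\infty$ with $\norm{(\varrho,\nabla u)(t_n)}_{L^2}\to0$. By interpolation, $\norm{\varrho(t_n)}_{H^2}+\norm{\nabla u(t_n)}_{H^1}\to0$.

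Since $\cT$ is bounded in $L^1$, \eqref{mom} gives $|\widehat{Pm}(t,\xi)|\le|\hat m_0(\xi)|+C_0|\xi|^{-1}$. The right-hand side is square integrable near $0$, and $\norm{\nabla m(t_n)}_{L^2}\to0$. Hence $\norm{Pm(t_n)}_{L^2}\to0$, and therefore $\norm{U(t_n)}_{\cH^2}\to0$.

Thus \eqref{allK}, \eqref{lowbound} and \eqref{highN} hold for the solution started at a suitable $t_0$. It follows that $\cN_K<\infty$ on $[0,\infty)$ for all $K$, and that $z_0\in L^\infty L^2\cap L^2\dot H^1$. Lemma \ref{key}, Lemma \ref{ind} and the two preceding proofs use smallness only through these facts and \eqref{highN}.
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{sec5}

For $s>-1$, $r>0$ and small $\epsilon>0$, define real functions by
\begin{equation}\label{profiles}
\hat\varrho_*=i\epsilon\,\xi_1|\xi|^{s-3/2}\mathbf 1_{|\xi|\le R/2},\qquad
\hat w_*=i\epsilon\,(\xi_2,-\xi_1,0)|\xi|^{r-5/2}\mathbf 1_{|\xi|\le R/2}.
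\end{equation}
They lie in every $H^N$, and $(\varrho_*,w_*)\in\BB^{s,r}$. If $Qm_*=0$, the density of the linear solution is
\begin{equation}\label{Gamma}
\hat\varrho^*(t,\xi)=\Gamma(t,|\xi|^2)\hat\varrho_*(\xi),\qquad\Gamma(t,|\xi|^2)={\rm Re}\Big[\Big(1-\frac{i\nu|\xi|^2}{2\omega}\Big)e^{t\gamma_+}\Big].
\end{equation}

\begin{proof}[Proof of {\rm(1)}]
Take $U_0=\Omega^{-1}(\varrho_*,w_*)$. By scaling, $t^{r/2}\norm{e^{\mu t\Delta}w_*}_{L^2}$ has a positive limit, and
\[
t^{s+1}\norm{\varrho^*(t)}_{L^2}^2=\frac{\epsilon^2}{(2\pi)^3}\int\eta_1^2|\eta|^{2s-3}e^{-\nu|\eta|^2}\cos^2\big(t+\tfrac12|\eta|^2\big)\,d\eta+o(1).
\]
The integral is a positive continuous periodic function of $t$. At an interior point of $\Sigma$ we have $s'>s$ and $r'>r$. So Theorem \ref{main}(3) transfers both rates to the nonlinear solution.
\end{proof}

\begin{proof}[Proof of {\rm(2)} for $s>2r+5/2$]
Increasing $r$ slightly, we may assume that $r>0$. Let $Pm_*=w_*$ and $w^*=e^{\mu t\Delta}w_*$, and suppose that the first estimate in \eqref{decay} holds. Lemma \ref{ind} applies to the pair $(2r+5/2,r)$, with (P2) and (V1). By \eqref{gain}, the functions $E$, $\varrho$, $m-w^*$ and $u-w^*$ lie in $Y^{r+1/2}$. Hence $\cT^L+w^*\otimes w^*\in Y^{2r+2}$, and \eqref{mom} gives
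\begin{equation}\label{wave}
(\partial_t^2-\nu\Delta\partial_t+1-\Delta)\varrho^L=\dv\dv(w^*\otimes w^*)+O_{L^2}(t^{-r-2}).
\end{equation}

Up to an exponentially small error, $w^*=t^{-r/2-3/4}W(x/\sqrt t)$, where
\[
\hat W=i\epsilon(\xi_2,-\xi_1,0)|\xi|^{r-5/2}e^{-\mu|\xi|^2}.
\]
The matrix $\nabla W(0)$ is antisymmetric and nonzero. So the function $V=\dv\dv(W\otimes W)={\rm tr}\,(\nabla W)^2$ does not vanish at $0$. We can therefore choose $\chi\in C_c^\infty(1,2)$ with $\int\chi(\tau)\tau^{-r-5/2}V(x/\sqrt\tau)\,d\tau\not\equiv0$.

Multiply \eqref{wave} at time $\tau$ by $t^{-1}\chi(\tau/t)$ and integrate in $\tau$. By scaling, the right-hand side has $L^2$ norm at least $ct^{-r-7/4}$ for large $t$. After integration by parts in $\tau$, the left-hand side is $O(t^{-(s+1)/2})$. This contradicts $s>2r+5/2$.
\end{proof}

For the other side of $\Sigma$ we need the size of the streaming force.

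\begin{lemma}\label{stream}
Let $\varrho^*$ be given by \eqref{profiles} and \eqref{Gamma}, and let $F=\nu P(\varrho^*\nabla\partial_t\varrho^*)$. Then $|\hat F(t,\xi)|\lesssim|\xi|(1+t)^{-1-s}$ for $t|\xi|^2\le4$. Moreover, there is $c_1>0$ such that
\[
\hat F(t,\xi)=-ic_1t^{-1-s}\big(\xi_1P(\xi)\mathbf e_1+o(|\xi|)\big)\qquad\text{as }t\to\infty\text{ and }t|\xi|^2\to0,
\]
where $\mathbf e_1=(1,0,0)$.
\end{lemma}

\begin{proof}
Put $a=|\eta|^2$ and $b=|\xi-\eta|^2$. Since $P(\xi)(\xi-\eta)=-P(\xi)\eta$, symmetrization gives
\[
\hat F=\frac{i\nu}{2(2\pi)^3}\int P(\xi)\eta\ J\ \hat\varrho_*(\eta)\hat\varrho_*(\xi-\eta)\,d\eta,
\]
where
\[
J=\Gamma(t,b)\Gamma_t(t,a)-\Gamma(t,a)\Gamma_t(t,b)=\int_a^b\big[\Gamma_y(t,y)\Gamma_t(t,a)-\Gamma(t,a)\Gamma_{ty}(t,y)\big]\,dy.
\]
As a function of $y=|\xi|^2$, the eigenvalue is $\gamma_+=i+\beta y+O(y^2)$ with $\beta=(i-\nu)/2$. Let $Z=e^{t\gamma_+(a)}$. The leading part of the last integrand at $y=a$ is
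\[
t\big[{\rm Re}(\beta Z)\,{\rm Re}(iZ)-{\rm Re}\,Z\ {\rm Re}(i\beta Z)\big]=t\,|Z|^2\,{\rm Im}\,\beta=\tfrac t2e^{-\nu ta}.
\]
For $t|\xi|^2\le4$ and $y$ between $a$ and $b$, we have $t|y-a|\lesssim\sqrt t|\xi|(1+\sqrt{ta})$. Therefore
\[
J=(b-a)\Big[\tfrac t2e^{-\nu ta}+O\big((1+t^{3/2}|\xi|)e^{-ct(a+b)}\big)\Big].
\]

Note that $|P(\xi)\eta|\,|b-a|\le2|\xi||\eta||\xi-\eta|$. By the Cauchy-Schwarz inequality, the main term of $J$ contributes $O(|\xi|(1+t)^{-1-s})$ to $\hat F$. The error term contributes $O(|\xi|(1+t^{3/2}|\xi|)(1+t)^{-2-s})$. This proves the first assertion, and shows that the error term is negligible in the second.

In the main term we write $b-a=|\xi|^2-2\xi\cdot\eta$ and rescale $\eta$ by $\sqrt t$. Continuity of translations in $L^2_{\rm loc}$, together with the Gaussian factor, gives
\[
t^{1+s}\hat F=-\frac{i\nu\epsilon^2}{2(2\pi)^3}\int P(\xi)\eta\,(\xi\cdot\eta)\,\eta_1^2|\eta|^{2s-3}e^{-\nu|\eta|^2}\,d\eta+o(|\xi|).
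\]
The spherical average of $\eta_1^2\,\eta\otimes\eta$ is a positive multiple of $I+2\mathbf e_1\otimes\mathbf e_1$, and $P(\xi)\xi=0$. The lemma follows.
\end{proof}

\begin{proof}[Proof of {\rm(2)} for $r>2s+5/2$]
We may assume that $s>-1$ and $r\le2s+3$. Let $\varrho_*$ be as in \eqref{profiles} and $Qm_*=0$, and suppose that the second estimate in \eqref{decay} holds. Lemma \ref{ind} applies to the pair $(s,2s+5/2)$, with (P1) and (V2).

Put $n^*=Qm^*$ and $\zeta=(z_-^*,0,z_+^*)$. By \eqref{gain}, $z-\zeta$ and $u-n^*$ lie in $Y^{s+1/2}$, and $\varrho-\varrho^*\in Y^{s+3/2}$. So \eqref{decomp} and \eqref{Bmap} give
\begin{equation}\label{second}
z_0-z_0^*-B_0(\zeta,\zeta)\in X^{2s+3},\qquad\varrho u-\varrho^*n^*\in Y^{2s+3}.
\end{equation}
Define $v=z_0^*+B_0(\zeta,\zeta)-P(\varrho^*n^*)$. Then $Pu^L-v\in Y^{2s+3}$, and thus $\norm{v(t)}_{L^2}\le C_0(1+t)^{-r/2}$.

Since $E^*$ and $n^*$ are gradients, Lemma \ref{extra}(3) and \eqref{lin} give
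\begin{align*}
(\partial_t-\mu\Delta)B_0(\zeta,\zeta)&=P(\varrho^*E^*-n^*\dv n^*)-\mu\Delta P(\varrho^*n^*),\\
\partial_tP(\varrho^*n^*)&=P(\varrho^*E^*-n^*\dv n^*)+\nu P(\varrho^*\Delta n^*).
\end{align*}
As $\Delta n^*=-\nabla\partial_t\varrho^*$, we conclude that
\begin{equation}\label{eckart}
\partial_tv-\mu\Delta v=F.
\end{equation}

Restrict $\xi$ to the cone $|\xi_1P(\xi)\mathbf e_1|\ge|\xi|/4$ and to $|\xi|\le c_2t^{-1/2}$, with $c_2$ small. For large $t$, Lemma \ref{stream} gives
\[
\big|\hat v(2t,\xi)-e^{-\mu t|\xi|^2}\hat v(t,\xi)\big|=\Big|\int_t^{2t}e^{-\mu(2t-\tau)|\xi|^2}\hat F(\tau,\xi)\,d\tau\Big|\ge c|\xi|t^{-s}.
\]
Hence $\norm{v(t)}_{L^2}+\norm{v(2t)}_{L^2}\ge ct^{-s-5/4}$. This contradicts $r>2s+5/2$.
\end{proof}

\begin{proof}[Proof of {\rm(3)}]
First let $(s,r)=(0,5/2)$, and take $U_0=\Omega^{-1}(\varrho_*,0)$ with $s=0$ in \eqref{profiles}. Then \eqref{decay} holds by Theorem \ref{main}. The derivation of \eqref{second} and \eqref{eckart} applies, with $z_0^*=0$ and $v\in Y^{5/2}$. Since $n^*(0)=0$, we get
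\[
\norm{z_0(0)-v(0)}_j+\norm{v(4^{-j})}_j\le C_02^{5j/2}.
\]
On the $j$-th block, as $j\to-\infty$, Lemma \ref{stream} gives
\[
e^{\mu4^{-j}|\xi|^2}\hat v(4^{-j})-\hat v(0)=\int_0^{4^{-j}}e^{\mu\tau|\xi|^2}\hat F\,d\tau=-ic_1|j|\log4\,\big(\xi_1P(\xi)\mathbf e_1+o(|\xi|)\big).
\]
So $\norm{z_0(0)}_j\ge c|j|2^{5j/2}$ for large $|j|$, and $Pm_0\notin\dot B^{-5/2}_{2,\infty}$.

Now let $\max\{s,r\}>5/2$. Take $\varrho_0=0$ and $u_0=\epsilon a$, where $a=(\partial_2\varphi,-\partial_1\varphi,0)\ne0$ is real and $\hat\varphi\in C_c^\infty(\R\setminus\{0\})$. These data lie in every $\BB^{s,r}$. We apply Lemma \ref{ind} to $(9/4,9/4)$, with (P3) and (V3). All the bounds in its proof are $O(\epsilon)$, by \eqref{allK} and the last assertion of Lemma \ref{key}. Thus, uniformly for small $\epsilon$,
\[
\norm{(\varrho,u,E)(t)}_{H^2}\lesssim\epsilon(1+t)^{-9/8},\qquad\norm{\cT(t)}_{L^1}+\norm{\dv\cT(t)}_{L^2}\lesssim\epsilon^2(1+t)^{-9/4}.
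\]
By \eqref{modeeq} and dominated convergence, as $\xi\to0$,
\[
\hat z_\kappa^*(0,\xi)=i\Pi_\kappa(\xi)M_\kappa\xi+o(|\xi|),\qquad M_\kappa=\int_0^\infty e^{-i\kappa\tau}\int_{\R}\cT\,dx\,d\tau.
\]

The $L^2$ energy estimate for \eqref{mom} gives $\norm{(\varrho,E,m-\epsilon e^{\mu t\Delta}a)(t)}_{L^2}\lesssim\epsilon^2$. Also $\int\mathbb S(\varrho u)\,dx=0$. Using dominated convergence again, we find
\[
\lim_{\epsilon\to0}\epsilon^{-2}M_\kappa=-\frac1{(2\pi)^3}\int\frac{\hat a\otimes\overline{\hat a}}{2\mu|\xi|^2+i\kappa}\,d\xi.
\]
This matrix has nonzero trace, and its third row vanishes. So for small $\epsilon$, none of the symmetric matrices $M_\kappa$ is a multiple of $I$. Then neither $Q(\xi)M_\pm\xi$ nor $P(\xi)M_0\xi$ vanishes identically. It follows that $\norm{z_\kappa^*(0)}_j\ge c2^{5j/2}$ for all three modes and large $|j|$. Hence $\Omega(U_0)\notin\BB^{s,r}$, and \eqref{decay} fails by Theorem \ref{main}.
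\end{proof}

\appendix

\section{Analytic tools}

\subsection{Sobolev type inequalities}

The following estimates are standard. They follow from the product and commutator estimates of Moser and Kato-Ponce type (see \cite[Appendix A]{W}) and the embeddings $H^2\subset L^\infty$ and $H^1\subset L^3\cap L^6$.

\begin{lemma}\label{sob}
For an integer $k\ge2$,
\begin{align*}
\norm{fg}_{H^{k-1}}&\lesssim\norm f_{H^2}\norm g_{H^{k-1}}+\norm f_{H^k}\norm g_{H^1},\\
\norm{fg}_{H^k}&\lesssim\norm f_{H^2}\norm g_{H^k}+\norm f_{H^k}\norm g_{H^2},\\
|\langle v\cdot\nabla f,f\rangle_{H^k}|&\lesssim\big(\norm v_{H^3}\norm f_{H^k}+\norm v_{H^{k+1}}\norm f_{H^2}\big)\norm f_{H^k}.
\end{align*}
\end{lemma}

\subsection{Time-weighted Besov norms}

We now prove the rules for the norms \eqref{norm}. Put $d_j=\max\{2^j,(1+t)^{-1/2}\}$, so that $d_j\sim2^{\max I_j(t)}$. Summing a geometric series gives
\begin{equation}\label{psiup}
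\psi_j^{\sigma,3/2}(t)\lesssim2^{j\bar\sigma}d_j^{\,\sigma-\bar\sigma},\qquad\bar\sigma:=\min\{\sigma,5/4\}.
\end{equation}

\begin{lemma}\label{rate}
If $q\ge0$ and $0<\sigma+q<2K$, then
\[
\sum_{j\le0}2^{jq}\norm{f(t)}_j\lesssim(1+t)^{-(\sigma+q)/2}\norm f_{Y_K^\sigma}.
\]
The left-hand side controls $\norm{\nabla^qf^L}_{L^2}$ for integer $q$. It controls $\norm f_{H^2}$ for $q=0$, and $\norm f_{L^\infty}$ for $q=3/2$.
\end{lemma}

\begin{proof}
We use \eqref{psiup}. Since $q+\bar\sigma>0$, the bounds for the summands increase geometrically while $2^j\le(1+t)^{-1/2}$. Since $\sigma+q<2K$, they decrease geometrically afterwards.
\end{proof}

\begin{lemma}\label{prod}
If $a,b\ge-1$, $K\ge1$ and $2K>a+b$, then
\[
\norm{fg}_{Y_{K+1/4}^{a+b+3/2}}\lesssim\norm f_{Y_K^a}\norm g_{Y_K^b}.
\]
This remains true if $H^2$ is replaced by $H^1$ in the norms of the product and of one factor.
\end{lemma}

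\begin{proof}
The term $\Delta_j(\Delta_kf\,\Delta_lg)$ vanishes unless the two largest of $j,k,l$ differ by at most $2$. Moreover,
\begin{equation}\label{tri}
\norm{\Delta_kf\,\Delta_lg}_j\lesssim2^{\frac32\min\{j,k,l\}}\norm f_k\norm g_l.
\end{equation}
If the minimum is negative, this follows from the inequalities of H\"older and Bernstein. If it is zero, it follows from $H^2\cdot H^2\subset H^2$. For the $H^1$ version we use $H^2\cdot H^1\subset H^1$ instead.

Normalize both norms to be $1$. Since $\bar a+3/2\ge1/2$, \eqref{psiup} gives
\[
\sum_{k\le j}2^{3k/2}\norm f_k\lesssim2^{j(\bar a+3/2)}d_j^{\,a-\bar a}(1+4^jt)^{-1/4},
\]
and similarly for $g$. We use this bound for the terms of \eqref{tri} in which $k$ or $l$ is the smallest index. For the other terms we use \eqref{psiup} directly. Altogether,
\[
\norm{fg}_j\lesssim2^{3j/2}\sum_{k=j}^0c_k,\qquad c_k=2^{k(\bar a+\bar b)}d_k^{\,a+b-\bar a-\bar b}(1+4^kt)^{-K-1/4}.
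\]

Let $k_*=\max I_j(t)$. For $k>k_*$ we have $c_k\lesssim2^{(k-k_*)(a+b-2K)}c_{k_*}$, so it suffices to sum over $I_j(t)$. On that set, $d_k\sim2^{k_*}$ and $1+4^kt\sim1+4^jt$.

If $(\bar a,\bar b)=(a,b)$, the resulting bound is comparable to $\psi_j^{a+b+3/2,\,3/2}(t)(1+4^jt)^{-K-1/4}$, as required. Otherwise $\bar a+\bar b\ge1/4$, and the sum is $O(c_{k_*})$. In that case the term $k=k_*$ of $\psi_j^{a+b+3/2,\,3/2}$ already gives the required bound.
\end{proof}

\begin{lemma}\label{comp}
Let $a\ge0$ and $2K>a+2$. Let $\varrho\in Y_K^a$ take its values in a compact interval containing $0$, and let $h$ be smooth on that interval with $h(0)=0$. Then
\[
\norm{h(\varrho)}_{Y_K^a}\le C\norm\varrho_{Y_K^a},
\]
where $C$ depends on an upper bound for $\norm\varrho_{Y_K^a}$. For two such functions, $\norm{h(\varrho)-h(\varrho')}_{Y_K^a}\le C\norm{\varrho-\varrho'}_{Y_K^a}$. This last estimate also holds with $H^1$ in place of $H^2$ on both sides.
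\end{lemma}

\begin{proof}
By Lemma \ref{prod}, $Y_K^a\cdot Y_K^0\subset Y_K^a$. This proves the first claim for polynomials. By Taylor's formula, it remains to treat $\varrho^{4n}h_n(\varrho)$, where $h_n$ is smooth and $n$ is as large as we wish.

Lemmas \ref{prod} and \ref{rate} give $\norm{\varrho^2}_{H^2}\lesssim(1+t)^{-3/4}$. Multiplication by $h_n(\varrho)$ is bounded on $L^1\cap H^2$, because $\nabla\varrho$ is bounded in $H^1$. Hence
\[
\norm{\varrho^{4n}h_n(\varrho)}_j\le C2^{3j/2}(1+t)^{-n}\norm\varrho_{Y^a_K}.
\]
Since $\psi_j^{a,3/2}(t)\gtrsim2^{3j/2}(1+t)^{-a/2}$, any $n\ge K+a/2$ suffices.

For differences, write $h(\varrho)-h(\varrho')=(\varrho-\varrho')\int_0^1h'(\varrho'+\tau(\varrho-\varrho'))\,d\tau$. We apply the first claim to $h'-h'(0)$, and then Lemma \ref{prod}.
\end{proof}

\begin{lemma}\label{duh}
The operators in \eqref{rule3} are bounded for every $\sigma\ge-1$ if $T_j=4^{-j}$ and the time interval is $[0,\infty)$. If $T_j=0$, they are bounded for $-1\le\sigma<5/2$, uniformly on all intervals $[0,T]$.
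\end{lemma}

\begin{proof}
Write $\psi_j^\sigma=\psi_j^{\sigma,5/2}$. On the $j$-th block, $|e^{t\gamma_\kappa}|\lesssim e^{-c4^jt}$ for all $t\ge-4^{-j}$. In both cases $\psi_j^\sigma(T_j)\lesssim2^{j\sigma}$, which gives the bound for $S_\kappa$.

If $t\le\tau\le4^{-j}$ and $k\in I_j(\tau)$, then $k\in I_j(t)$ and $\tau\le4^{-k}$. Therefore
\begin{equation}\label{early}
\int_t^{4^{-j}}\psi_j^{\sigma+2}(\tau)\,d\tau\le\psi_j^\sigma(t)\qquad(t\le4^{-j}).
\end{equation}
For $t\ge4^{-j}$, splitting the integral at $t/2$ gives
\begin{equation}\label{late}
\int_{4^{-j}}^te^{-c4^j(t-\tau)}2^{j(\sigma+2)}(1+4^j\tau)^{-K}\,d\tau\lesssim2^{j\sigma}(1+4^jt)^{-K}.
\end{equation}
These two estimates prove the bound for $\cD_\kappa$ when $T_j=4^{-j}$.

Now let $T_j=0$. By \eqref{early}, the times $\tau\le\min\{t,4^{-j}\}$ contribute at most $Ce^{-c4^jt}\psi_j^\sigma(0)$. This is $O(2^{j\sigma}e^{-c4^jt})$ for $\sigma<5/2$. The later times are covered by \eqref{late}.
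\end{proof}

\begin{thebibliography}{99}

\bibitem{B} L. Brandolese, Characterization of solutions to dissipative systems with sharp algebraic decay, SIAM J. Math. Anal. 48 (2016).

\bibitem{BSXZ} L. Brandolese, L.-Y. Shou, J. Xu, P. Zhang, Sharp decay characterization for the compressible Navier-Stokes equations, Adv. Math. 456 (2024).

\bibitem{CD} N. Chikami, R. Danchin, On the global existence and time decay estimates in critical spaces for the Navier-Stokes-Poisson system, Math. Nachr. 290 (2017).

\bibitem{E} C. Eckart, Vortices and streams caused by sound waves, Phys. Rev. 73 (1948).

\bibitem{FS} C. Foias, J.-C. Saut, Linearization and normal form of the Navier-Stokes equations with potential forces, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 4 (1987).

\bibitem{GaW} Th. Gallay, C. E. Wayne, Long-time asymptotics of the Navier-Stokes and vorticity equations on $\R$, Phil. Trans. R. Soc. Lond. A 360 (2002).

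\bibitem{GMP} P. Germain, N. Masmoudi, B. Pausader, Non-neutral global solutions for the electron Euler-Poisson system in 3D, arXiv:1204.1536.

\bibitem{Gr} E. Grenier, Oscillations in quasineutral plasmas, Comm. Partial Differential Equations 21 (1996).

\bibitem{G} Y. Guo, Smooth irrotational flows in the large to the Euler-Poisson system in $\mathbb R^{3+1}$, Comm. Math. Phys. 195 (1998).

\bibitem{GW} Y. Guo, Y. J. Wang, Decay of dissipative equations and negative Sobolev spaces, Comm. Partial Differential Equations 37 (2012).

\bibitem{HL} C. Hao, H.-L. Li, Global existence for compressible Navier-Stokes-Poisson equations in three and higher dimensions, J. Differential Equations 246 (2009).

\bibitem{JLL} Q. Ju, F. Li, H.-L. Li, The quasineutral limit of compressible Navier-Stokes-Poisson system with heat conductivity and general initial data, arXiv:0905.2872.

\bibitem{LMZ} H.-L. Li, A. Matsumura, G. Zhang, Optimal decay rate of the compressible Navier-Stokes-Poisson system in $\R$, Arch. Ration. Mech. Anal. 196 (2010), 681--713.

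\bibitem{MN} A. Matsumura, T. Nishida, The initial value problem for the equations of motion of viscous and heat-conductive gases, J. Math. Kyoto Univ. 20 (1980).

\bibitem{MS} T. Miyakawa, M. E. Schonbek, On optimal decay rates for weak solutions to the Navier-Stokes equations in $\mathbb R^n$, Math. Bohem. 126 (2001).

\bibitem{RS} F. Rousset, C. Sun, Stability of equilibria uniformly in the inviscid limit for the Navier-Stokes-Poisson system, arXiv:1911.08978.

\bibitem{Sh} J. Shatah, Normal forms and quadratic nonlinear Klein-Gordon equations, Comm. Pure Appl. Math. 38 (1985).

\bibitem{Shi} W. Shi, Optimal time-decay estimates for the compressible Navier-Stokes-Poisson equations without additional smallness assumptions, arXiv:1908.01209.

\bibitem{SX} W. Shi, J. Xu, A sharp time-weighted inequality for the compressible Navier-Stokes-Poisson system in the critical $L^p$ framework, arXiv:1803.10125.

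\bibitem{V} A. Valli, Periodic and stationary solutions for compressible Navier-Stokes equations via a stability method, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 10 (1983).

\bibitem{W} Y. J. Wang, Decay of the Navier-Stokes-Poisson equations, J. Differential Equations 253 (2012), 273--297; arXiv:1112.4902.

\bibitem{Wi} M. Wiegner, Decay results for weak solutions of the Navier-Stokes equations on $\mathbb R^n$, J. London Math. Soc. (2) 35 (1987).

\bibitem{XZ} Y. Xu, J. Zhang, Negative Sobolev regularity and optimal decay for the fractional Navier-Stokes-Poisson system, arXiv:2610.15594.

\end{thebibliography}

\end{document}
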